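\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Cech}{\check{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

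\begin{document}

\title{Minimal Persistent Cycles of Point Clouds:\\
A Deformation Theorem for Arbitrary Delaunay Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal persistent cycles of a point cloud are commonly computed in its alpha filtration, whose Delaunay simplices can be arbitrarily badly shaped. We determine how far such cycles can be from the smallest cycles of the underlying geometry. Our main result is that the Federer--Fleming deformation theorem holds for the Delaunay complex of \emph{every} finite set in $\R^N$, in every degree, with a constant that depends only on $N$. No assumption on slivers, spacing or general position is needed. It follows that a $k$-cycle in the union of balls of radius $r$ is homologous to a cycle of the alpha complex of radius $(1+\eps)r$ whose volume is larger by a factor $O(\eps^{-k})$. For cycles of the \v{C}ech complex the factor is $O(\eps^{-(k-1)/2})$, and for $k=1$ the radius need not grow at all. Both exponents are optimal. For any dense sample of an $m$-dimensional manifold the factor is asymptotically at most $\binom{m}{k}^{1/2}$, so the volume of a minimal fundamental cycle converges to the volume of the manifold. As applications, one minimal cut approximates the geometric optimum in codimension one, and the volumes of minimal cycles are stable up to a constant factor under perturbations of the points.
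\end{abstract}

\section{Introduction}

Persistent homology~\cite{EH} describes a filtered space by a collection of intervals. A representative cycle locates the feature behind an interval, and a representative of least weight, a \emph{minimal persistent cycle}, does so most tightly. Dey, Hou and Mandal~\cite{DHM20} studied the complexity of finding these cycles. They showed that the problem is NP-hard in general, and that it reduces to a minimal cut problem in codimension one, for instance for $(N-1)$-cycles of a complex embedded in $\R^N$.

These results take the complex as given. For a point cloud $P\subset\R^N$, however, the complex is only a model. The space being studied is the union $U_r$ of the balls of radius $r$ around $P$. It is modeled by the \v{C}ech complex $\Cech_r$ or by the much smaller alpha complex $A_r$, a subcomplex of the Delaunay complex. The three filtrations have the same persistence diagram, and $A_r$ is the embedded complex to which the cut algorithm applies. But they do not have the same minimal cycles. From dimension three on, Delaunay complexes contain arbitrarily flat simplices, called slivers, even when the points are evenly spaced. This raises two questions. Can a minimal cycle of the alpha filtration be much larger than the feature it represents? And does its volume describe the sampled shape, or only the triangulation?

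The classical tool for such questions is the deformation theorem of Federer and Fleming~\cite{FF}, which pushes a chain into a cubical grid and increases its volume by a bounded factor. Its versions for other meshes~\cite{Sul,IKV} have constants that blow up as the cells degenerate. We show that for Delaunay complexes the shapes of the cells play no role. Let $\rho(x)$ be the distance from $x$ to $P$.

\begin{theorem}\label{thm:intro}
For every $N$ there is a constant $C$ with the following property. For every finite $P\subset\R^N$ and $1\le k\le N-1$, every Lipschitz $k$-chain $T$ can be written as $T=D+Q+\partial R$, where $D$ is a $k$-chain of the Delaunay complex of $P$ and
\[
\vol D\le C\vol T,\qquad \vol\partial D\le C\vol\partial T,\qquad
\vol Q\le C\int_{\partial T}\rho,\qquad \vol R\le C\int_T\rho .
\]
\end{theorem}

This is the classical statement with the grid size replaced by the function $\rho$. The full version, Theorem~\ref{thm:deform}, also controls the radius at which $D$ enters the alpha filtration. We use it to obtain the bounds in Table~\ref{tbl:results}.

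\begin{table}[htb]
\caption{Worst-case ratio between the least volume of a $k$-dimensional class in the alpha complex and its least volume in a reference space. The last row concerns $\eta$-dense samples.}
\label{tbl:results}
\small\centering
\begin{tabular}{llll}
\hline
{\it Reference space} & $k$ & {\it Radius of the alpha complex} & {\it Ratio}\\ \hline
Union of balls $U_r$ & $\ge1$ & $(1+\eps)r$ & $\Theta(\eps^{-k})$\\
\v{C}ech complex $\Cech_r$ & $\ge2$ & $(1+\eps)r$ & $\Theta(\eps^{-(k-1)/2})$\\
\v{C}ech complex $\Cech_r$ & $\ge2$ & $r$ & unbounded\\
\v{C}ech complex $\Cech_r$ & $=1$ & $r$ & $\Theta(1)$\\
Sampled $m$-manifold & $\le m$ & $\eta\ll r\ll$ reach & $\le\binom{m}{k}^{1/2}+o(1)$\\ \hline
\end{tabular}
\end{table}

\paragraph{Main contributions.}
\begin{itemize}
\item We prove a deformation theorem for arbitrary Delaunay complexes, in all dimensions and degrees, with coefficients in $\Z_2$, $\Z$ or $\R$ (Section~\ref{sec:deform}).
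\item We determine, up to factors depending only on $N$, how well minimal cycles of the alpha filtration approximate those of the union of balls and of the \v{C}ech filtration (Section~\ref{sec:approx}).
\item For dense samples of an $m$-manifold we prove the asymptotic bound $\binom{m}{k}^{1/2}$, which is optimal for $k\in\{1,m-1,m\}$. In particular, minimal cycles recover the volume of the manifold without sliver removal (Section~\ref{sec:manifold}).
\item We derive an approximation algorithm in codimension one, and a stability theorem that answers a question of~\cite{DHM20} for point clouds, up to a constant factor (Section~\ref{sec:alg}).
\end{itemize}

\subsection{Related works}

\paragraph{Minimal cycles.}
Finding a minimal cycle in a $\Z_2$ homology class is hard to approximate~\cite{CF}, while linear programming solves the integer problem in the absence of relative torsion~\cite{DHK}. Persistent versions are studied in~\cite{DHM19,DHM20,Oba18,HNZ}. All of these works optimize within a fixed complex. Dey, Sun and Wang~\cite{DSW} compare discrete and continuous optima for $1$-cycles on a sampled manifold, using Rips complexes. Minimal persistent cycles are unstable in general~\cite{DHM19}. Obayashi~\cite{Oba21} proposes more robust representatives, and Dhar, Natarajan and Rathod~\cite{DNR} prove approximate stability when a cycle is measured by its enclosing radius instead of its volume.

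\paragraph{Deformation theorems.}
Sullivan~\cite{Sul} and Ibrahim, Krishnamoorthy and Vixie~\cite{IKV} extend the deformation theorem to cell complexes and simplicial complexes, with constants that depend on the regularity of the cells. Versions with a varying scale are known for grids of well-shaped cubes; see Young~\cite{You}. Manifold reconstruction from Delaunay complexes likewise relies on removing slivers or on genericity conditions~\cite{CDR,BGO,AL}.

\paragraph{Distortion in Delaunay complexes.}
Planar Delaunay graphs approximate Euclidean distances within a constant~\cite{DFS}; see~\cite{Xia,MCD} for the value of the constant and~\cite{BS} for a survey. Applied to a segment, Theorem~\ref{thm:intro} gives such a bound in every dimension. Our concern here is with chains of higher degree and with the filtration values.

The closest earlier work is that of Edelsbrunner and Nikitenko~\cite{EN}. Extending the Voronoi paths of~\cite{BTZ}, they replace a $k$-dimensional set by the Delaunay cells dual to the Voronoi faces that it crosses. They compute the resulting distortion \emph{on average} over all rigid motions of the set within a growing ball, for infinite point sets satisfying a regularity condition. We use the same replacement and, like them, the mixed complex of Edelsbrunner~\cite{Ede99}. The slicing argument of Section~\ref{sec:manifold} is a local form of their tiling argument. What is new is a worst-case estimate that is local and holds at all scales at once. It applies to every finite set and to a chain in its given position, and it keeps track of the homology class and the filtration value. We know of no earlier worst-case bound of this kind for $k\ge2$.

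\section{Preliminaries}\label{sec:pre}

Throughout, $P\subset\R^N$ is a finite nonempty set of \emph{sites} and $1\le k\le N-1$. The letters $C$ and $c_0$ denote positive constants that depend only on $N$ and may change from line to line. The closed ball of radius $r$ around $x$ is $B(x,r)$.

\paragraph{Delaunay complex.}
Let $\rho(x)=\dist(x,P)$, and let $\sigma(x)$ be the convex hull of the sites nearest to $x$. The polytopes $\sigma(x)$ are the cells of the \emph{Delaunay complex}, a polyhedral complex whose union is $\conv P$. The \emph{Voronoi face} dual to a cell $\sigma$ is $V_\sigma=\{x:\sigma\subseteq\sigma(x)\}$. It is a convex polyhedron of dimension $N-\dim\sigma$, and it is orthogonal to $\sigma$. For points in general position all cells are simplices. We assume general position only where we say so.

\paragraph{Three filtrations.}
The \emph{union of balls} is $U_r=\{x:\rho(x)\le r\}$. The \emph{alpha complex} $A_r$ consists of the Delaunay cells $\sigma$ with $V_\sigma\cap U_r\neq\emptyset$. The \emph{\v{C}ech complex} $\Cech_r$ consists of the subsets of $P$ that fit in a ball of radius $r$, and each of its simplices is mapped affinely onto its convex hull.

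If $x=\sum_i\mu_ip_i$ is a convex combination of sites, then for every $y$
\begin{equation}\label{eq:var}
\rho(y)^2\le\sum_i\mu_i|y-p_i|^2=|y-x|^2+\sum_i\mu_i|x-p_i|^2 .
\end{equation}
Suppose that these sites lie in $B(c,r)$. The identity in~\eqref{eq:var} at the point $c$ shows that the last sum is at most $r^2-|x-c|^2$. Hence
\begin{equation}\label{eq:room}
\rho(y)^2\le|y-x|^2+r^2-|x-c|^2\qquad\text{for every }y .
\end{equation}
In particular, all simplices of $\Cech_r$ and all cells of $A_r$ lie in $U_r$. In general position, the resulting maps to $U_r$ are homotopy equivalences~\cite{Ede95,BE}.

\paragraph{Chains and volume.}
Coefficients are in $\Z_2$, $\Z$ or $\R$, with $|1|=1$ in $\Z_2$. A \emph{Lipschitz $k$-chain} is a finite sum $T=\sum_ig_iu_i$ of distinct Lipschitz singular simplices $u_i:\Delta^k\to\R^N$ with nonzero coefficients. Its support $\supp T$ is the union of their images. With $J_k$ denoting the $k$-dimensional Jacobian, put
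\[
\int_Th=\sum_i|g_i|\int_{\Delta^k}(h\circ u_i)\,J_ku_i,\qquad \vol T=\int_T1 ,
\]
where $J_0=1$. We fix a triangulation of the Delaunay complex without new vertices and an order on $P$. Delaunay chains and \v{C}ech chains then become Lipschitz chains, and each cell is weighted by its Euclidean volume. The following fact is standard.

\begin{proposition}\label{prop:cell}
Let $Y\subseteq X$ be subcomplexes of the Delaunay complex with $\dim X\le k$ and $\dim Y\le k-1$. Let $Z$ be a Lipschitz $k$-chain in $|X|$ with $\partial Z$ in $|Y|$. Then $Z=D+Q'+\partial R'$, where $D$ is a cellular chain of $X$, $Q'$ is a Lipschitz chain in $|Y|$, $R'$ is a Lipschitz chain in $|X|$, $\vol D\le\vol Z$ and $\vol\partial D\le\vol\partial Z$.
\end{proposition}
\begin{proof}
Lipschitz chains compute the homology of polyhedral pairs. By the dimension bounds, $\Hm_k(|X|,|Y|)$ is the group of cellular $k$-chains of $X$ with boundary in $Y$. Let $D$ be the class of $Z$. The coefficient of a cell in $D$ is the degree of $Z$ at almost every point of that cell, so the area formula~\cite[3.2.5]{Fed69} gives $\vol D\le\vol Z$. The same argument applies to $\partial Z$, which is homologous to $\partial D$ in $|Y|$.
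\end{proof}

\paragraph{The minimal cycle problems.}

\begin{Definition}[Least volume]
Let $\alpha\in\Hm_k(U_r)$, $s\ge r$ and $X\in\{U,\Cech,A\}$. Then $\opt_X(\alpha,s)$ is the infimum of the volumes of the $k$-cycles of $X_s$ that represent the image of $\alpha$ in $\Hm_k(U_s)$. Cycles of $U_s$ are Lipschitz cycles, and the infimum of the empty set is $+\infty$.
\end{Definition}

At a common radius we always have $\opt_U\le\opt_{\Cech}\le\opt_A$. The question is what holds in the other direction.

Statements about intervals use $\Z_2$ coefficients. Let $I=[\beta,\delta)$ be an interval of the $k$th persistence diagram of $(U_r)$. A \emph{persistent class} of $I$ is a class of $\Hm_k(U_\beta)$ that does not come from any smaller radius and first becomes zero at radius $\delta$. For $\beta\le s<\delta$, let $\opt_X(I,s)$ be the infimum of $\opt_X(\alpha,s)$ over the persistent classes $\alpha$ of $I$.

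\begin{problem}[Relaxed minimal persistent cycle]\label{prob:relaxed}
Given $P$, an interval $I=[\beta,\delta)$ and a radius $s\in[\beta,\delta)$, find a cycle of $A_s$ that attains $\opt_A(I,s)$.
\end{problem}

For $s=\beta$ this is the finite-interval problem of~\cite{DHM20} on the alpha filtration, with volumes as weights.

\section{Deforming $k$-chains into arbitrary Delaunay complexes}\label{sec:deform}

The deformation has two steps. We first shift the chain by a random vector whose length follows the local scale. We then send each point towards its nearest site. The nearest-site map is discontinuous, so we replace it by a Lipschitz map $f_t$ that depends on a small parameter $t$.

On a thin slab around the Voronoi face of a $j$-cell $\sigma$, the map $f_t$ stretches the $j$ directions of $\sigma$ by $1/t$. A chain in an unlucky position can therefore be stretched enormously. The key fact is that these slabs fill only an $O(t^j)$ fraction of a ball at the local scale, whatever the shapes of the cells. The reason is that they can all be thickened simultaneously without overlapping. After the random shift, the two powers of $t$ cancel.

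\subsection{The map $f_t$}

We use Minty's parametrization of a monotone map~\cite{Min}. The resulting decomposition of space is the mixed complex of~\cite{Ede99}. For a cell $\sigma$, let $\Pi_\sigma$ be the orthogonal projection onto the linear space parallel to $\sigma$.

\begin{proposition}\label{prop:minty}
Let $0<t\le1/2$. Every $y\in\R^N$ can be written uniquely as $y=(1-t)x+tu$ with $u\in\sigma(x)$. Write $x=c_t(y)$ and $u=f_t(y)$.
\begin{enumerate}[label=(\roman*)]
\item The map $f_t$ is $(1/t)$-Lipschitz and monotone, that is, $\ip{f_t(y)-f_t(y')}{y-y'}\ge0$.
\item The \emph{mixed cells} $M^t_\sigma=(1-t)V_\sigma+t\sigma$ cover $\R^N$. On $M^t_\sigma$, the maps $f_t$ and $c_t$ are affine, with linear parts $t^{-1}\Pi_\sigma$ and $(1-t)^{-1}(\mathrm{id}-\Pi_\sigma)$.
\item We have $|f_t(y)-c_t(y)|\le2\rho(y)$, $|f_t(y)-y|\le\rho(y)$ and $|c_t(y)-y|\le2t\rho(y)$.
\item The segment from $y$ to $f_t(y)$ lies in $U_{\rho(c_t(y))}$.
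\end{enumerate}
\end{proposition}
\begin{proof}
The convex function $\varphi(x)=\max_{p\in P}(\ip{x}{p}-|p|^2/2)$ has subdifferential $\sigma(x)$ at $x$. A minimizer of $(1-t)|x|^2/2+t\varphi(x)-\ip{x}{y}$ therefore gives a representation of $y$. Subdifferentials are monotone: if $u\in\sigma(x)$ and $u'\in\sigma(x')$, then $\ip{u-u'}{x-x'}\ge0$. For the corresponding points $y$ and $y'$ this gives $\ip{y-y'}{u-u'}\ge t|u-u'|^2$, which proves uniqueness and~(i). Part~(ii) follows from uniqueness and the orthogonality of $\sigma$ and $V_\sigma$.

For~(iii), we have $|u-x|\le\rho(x)$ and $|y-x|=t|u-x|$. Thus $\rho(x)\le\rho(y)+t\rho(x)$, so $(1-t)|u-x|\le\rho(y)$. All three bounds follow. For~(iv), let $z$ lie on the segment from $x$ to $u$. Since $u$ is a convex combination of sites in $B(x,\rho(x))$, inequality~\eqref{eq:room} gives $\rho(z)^2\le|z-u|^2+\rho(x)^2-|u-x|^2\le\rho(x)^2$.
\end{proof}

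\begin{proposition}\label{prop:pack}
Let $0<a\le\rho(x)$, $\lambda=\rho(x)/a$, $0<t\le1/2$ and $0\le j\le N$. The mixed cells $M^t_\sigma$ with $\dim\sigma\ge j$ cover at most a fraction $6^N(t\lambda)^j$ of the volume of $B(x,a)$.
\end{proposition}
\begin{proof}
Let $t'=1/(2\lambda)\le1/2$. If $t\ge t'$, the claimed bound is at least $1$. Assume $t<t'$ and define
\[
\Phi(y)=(1-t')c_t(y)+t'f_t(y).
\]
By uniqueness for the parameter $t'$, the map $\Phi$ is injective. On $M^t_\sigma$ with $\dim\sigma=i\ge j$ it is affine, with determinant
\[
\Big(\frac{1-t'}{1-t}\Big)^{N-i}\Big(\frac{t'}{t}\Big)^{i}\ \ge\ 2^{-(N-j)}\Big(\frac{t'}{t}\Big)^{j}.
\]
For $y\in B(x,a)$ we have $\rho(y)\le2\rho(x)$, and so
\[
|\Phi(y)-y|=(t'-t)\,|f_t(y)-c_t(y)|\le4t'\rho(x)=2a .
\]
Hence $\Phi$ maps $B(x,a)$ into $B(x,3a)$. Comparing volumes, the fraction in question is at most $3^N2^{N-j}(t/t')^j=6^N(t\lambda)^j$.
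\end{proof}

\subsection{The deformation and its volume}

\begin{Definition}[Admissible scale]
Let $T$ be a Lipschitz $k$-chain and $s>0$. A $1$-Lipschitz function $a:\R^N\to[0,\infty)$ is \emph{admissible} for $(T,s)$ if it is positive on $\supp T\setminus P$, and the open ball of radius $a(x)$ around $x$ lies in $U_s$ for every $x\in\supp T$.
\end{Definition}

Given an admissible scale, choose $v$ uniformly from the open unit ball and put
\[
g_v(x)=x+a(x)v,\qquad F=f_t\circ g_v .
\]
The map $g_v$ is $2$-Lipschitz. Let $H$ be the homotopy that moves $x$ along the segment to $g_v(x)$ and then along the segment to $F(x)$. For a chain $Z$, let $H_\#Z$ be the sum of the prism chains of these two stages, so that
\begin{equation}\label{eq:prism}
\partial H_\#Z+H_\#\partial Z=F_\#Z-Z .
\end{equation}

\begin{proposition}\label{prop:land}
Let $a$ be admissible for $(T,s)$. With probability tending to $1$ as $t\to0$, there is a decomposition $T=D+Q+\partial R$ with the following properties.
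\begin{enumerate}[label=(\roman*)]
\item $D$ is a cellular chain of $A_s$, and $Q$ and $R$ are Lipschitz chains in $U_s$. If $\partial T=0$, then $Q=0$.
\item $\vol D\le\vol F_\#T$, $\vol\partial D\le\vol F_\#\partial T$, $\vol Q\le\vol H_\#\partial T$ and $\vol R\le\vol H_\#T$.
\item If $a\le\rho$, then $D$ and $R$ lie in the union of the balls $B(x,3\rho(x))$ over $x\in\supp T$, and $Q$ lies in the union of these balls over $x\in\supp\partial T$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to find the decomposition for almost every $v$ and all $t$ below a threshold depending on $v$. Let $K=g_v(\supp T)$ and $K'=g_v(\supp\partial T)$. These are compact subsets of the interior of $U_s$. Let $X$ and $Y$ be the subcomplexes formed by the cells whose Voronoi faces meet $K$ and $K'$, respectively. Then $Y\subseteq X\subseteq A_s$.

We claim that $\dim X\le k$ for almost every $v$. Suppose that $\dim\sigma>k$ and $g_v(u(w))=z\in V_\sigma$, where $u$ is a simplex of $T$ and $w\in\Delta^k$. Then $a(u(w))>0$, because otherwise $z$ would be a site, and a site lies only in its own Voronoi cell. Hence $v=(z-u(w))/a(u(w))$. This is a locally Lipschitz function of $(w,z)$, which ranges over a set of dimension at most $k+(N-k-1)<N$. So these vectors $v$ form a null set. In the same way, $\dim Y\le k-1$ for almost every $v$.

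Fix such a $v$. By Proposition~\ref{prop:minty}(iii), $c_t(y)\to y$ uniformly on $K$ as $t\to0$. Each Voronoi face that misses $K$ has positive distance from $K$. So for small $t$ and all $y\in K$, we have $c_t(y)\in U_s$ and $\sigma(c_t(y))\in X$. Thus $f_t(K)\subseteq|X|$, and likewise $f_t(K')\subseteq|Y|$. By admissibility and Proposition~\ref{prop:minty}(iv), the homotopy $H$ keeps $\supp T$ inside $U_s$.

Proposition~\ref{prop:cell} gives $F_\#T=D+Q'+\partial R'$. By~\eqref{eq:prism}, we can take $Q=Q'-H_\#\partial T$ and $R=R'-H_\#T$. The chains $Q'$ and $R'$ have volume zero, since they lie in complexes of smaller dimension. This proves~(i) and~(ii).

If $a\le\rho$ and $y=g_v(x)$, then $B(y,\rho(y))\subseteq B(x,3\rho(x))$. The smaller ball contains $f_t(y)$ and every cell whose Voronoi face contains $y$. This proves~(iii).
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Deformation theorem]\label{thm:deform}
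Let $T$ be a Lipschitz $k$-chain and let $a\le\rho$ be admissible for $(T,s)$. Put $\lambda=\rho/a$ on $\supp T\setminus P$ and $\lambda=1$ on $P$. Then $T=D+Q+\partial R$, where $D$, $Q$ and $R$ satisfy (i) and (iii) of Proposition~\ref{prop:land}, and
\[
\vol D\le C\!\int_T\lambda^k,\quad
\vol\partial D\le C\!\int_{\partial T}\lambda^{k-1},\quad
\vol Q\le C\!\int_{\partial T}\rho\lambda^{k-1},\quad
\vol R\le C\!\int_T\rho\lambda^k .
\]
\end{theorem}
\begin{proof}
For $y\in\R^N$, let $i(y)$ be the least dimension of a cell $\sigma$ with $y\in M^t_\sigma$. For $j\in\{k-1,k\}$ put
\[
\omega_j(x)=t^{-\min\{i(g_v(x)),\,j\}} .
\]
Let $x\in\supp T$. If $x\notin P$, then $g_v(x)$ is uniformly distributed in $B(x,a(x))$, and Proposition~\ref{prop:pack} gives
\begin{equation}\label{eq:expect}
\E\,\omega_j(x)\le\sum_{l=0}^jt^{-l}\Pr\big[i(g_v(x))\ge l\big]\le6^N\sum_{l=0}^j\lambda(x)^l\le C\lambda(x)^j .
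\end{equation}
If $x\in P$, then $g_v(x)=x$ and $i(x)=0$, so the final bound holds as well.

Let $Z$ be $T$ or $\partial T$, and let $j$ be its degree. For $\theta\in[0,1]$, the map $(1-\theta)\,\mathrm{id}+\theta f_t$ is affine on $M^t_\sigma$. Of its singular values there, $\dim\sigma$ are at most $1/t$ and the others are at most $1$. Two Lipschitz maps have the same derivative almost everywhere on the set where they agree, so we may compute Jacobians one mixed cell at a time. It follows that, at every time of the homotopy $H$, the $j$-dimensional Jacobian along $Z$ is multiplied by at most $2^j\omega_j(x)$. The point $x$ moves a distance at most $\rho(x)$ in the first stage, and at most $\rho(g_v(x))\le2\rho(x)$ in the second. Therefore
\[
\vol F_\#Z\le2^j\int_Z\omega_j,\qquad \vol H_\#Z\le3\cdot2^j\int_Z\rho\,\omega_j .
\]

By~\eqref{eq:expect}, the expectations of the two integrals are at most $C\int_Z\lambda^j$ and $C\int_Z\rho\lambda^j$, uniformly in $t$. There are four such integrals in total. By Markov's inequality, with probability greater than $1/5$ none of them exceeds five times its bound. Choose $t$ so small that Proposition~\ref{prop:land} applies with probability at least $4/5$. Some $v$ then has both properties.
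\end{proof}

Theorem~\ref{thm:intro} is the case in which $a=\rho$ and $s$ is large.

\section{Minimal $k$-cycles of the alpha filtration}\label{sec:approx}

To apply Theorem~\ref{thm:deform} we need room to shift a cycle. Increasing the radius from $r$ to $(1+\eps)r$ gives room $\eps r$ around every point of $U_r$. A point of a \v{C}ech simplex has more: by~\eqref{eq:room} its room is at least $\sqrt\eps\,r$, and it is that small only near the center of the enclosing ball. This accounts for the two different exponents.

\subsection{Upper bounds}

Let $0<\eps\le1$ and $r>0$.

\begin{proposition}\label{prop:balls}
Every Lipschitz $k$-cycle $z$ in $U_r$ is homologous in $U_{(1+\eps)r}$ to a cycle of $A_{(1+\eps)r}$ of volume at most $C\eps^{-k}\vol z$.
\end{proposition}
\begin{proof}
The scale $a=\eps\rho$ is admissible for $(z,(1+\eps)r)$, and $\lambda\le1/\eps$. Apply Theorem~\ref{thm:deform}.
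\end{proof}

\begin{proposition}\label{prop:cech}
Let $k\ge2$. Every $k$-cycle $z$ of $\Cech_r$ is homologous in $U_{(1+\eps)r}$ to a cycle of $A_{(1+\eps)r}$ of volume at most $C\eps^{-(k-1)/2}\vol z$.
\end{proposition}
\begin{proof}
Let $s=(1+\eps)r$ and $a(x)=\min\{\rho(x),\dist(x,\R^N\setminus U_s)\}$. Let $\tau$ be a simplex of $z$ with vertices in $B(c,r)$, and let $x\in\tau$. By~\eqref{eq:room},
\[
\dist(x,\R^N\setminus U_s)^2\ge s^2-r^2+|x-c|^2\ge\eps r^2+|x-c|^2 .
\]
Hence $a$ is admissible. Since $\rho(x)\le r$, we also get
\begin{equation}\label{eq:lambda}
\lambda(x)\le\max\Big\{1,\ r\big(\eps r^2+|x-c|^2\big)^{-1/2}\Big\}.
\end{equation}
By Theorem~\ref{thm:deform}, it is enough to show that the mean of $\lambda^k$ over $\tau$ is at most $C\eps^{-(k-1)/2}$ whenever $\vol\tau>0$. Let $\ell$ be the diameter of $\tau$.

Suppose first that $\ell\le r$. The last sum in~\eqref{eq:var} equals $\frac12\sum_{i,j}\mu_i\mu_j|p_i-p_j|^2\le r^2/2$. So $\rho(x)\le r/\sqrt2$ and $B(x,r/\sqrt2)\subseteq U_r$. Thus $\lambda=1$ on $\tau$.

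Suppose now that $\ell>r$, and let $e$ be the unit direction of a longest edge of $\tau$. Every slice of $\tau$ orthogonal to $e$ is the base of two cones in $\tau$ whose apexes are the ends of that edge. Hence the slice has $(k-1)$-volume at most $k\vol(\tau)/\ell$. So for $x$ uniform in $\tau$, the variable $h=\ip{x-c}{e}$ has density at most $k/r$. By~\eqref{eq:lambda}, the mean of $\lambda^k$ is at most
\[
1+\frac kr\int_{\R}\frac{r^k\,dh}{(\eps r^2+h^2)^{k/2}}
=1+k\,\eps^{-(k-1)/2}\int_{\R}\frac{dh}{(1+h^2)^{k/2}} .
\]
The last integral is finite because $k\ge2$.
\end{proof}

For $k=1$ this calculation would lose a logarithm. We avoid the loss, and also the change of radius, by crossing the middle of each edge along a single Delaunay edge.

\begin{proposition}\label{prop:edge}
Let $p\ne q$ be sites and $r=|p-q|/2$. There is an integer $1$-chain $D$ of $A_r$ such that $\vol D\le C|p-q|$ and $D-[p,q]$ is a boundary in $U_r$.
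\end{proposition}
\begin{proof}
First consider two sites $p_1,p_2$ with $|p_1-p_2|\le\sqrt2\,r$. For $x$ on the segment between them, the last sum in~\eqref{eq:var} is at most $r^2/2$. As above, $B(x,\rho(x))\subseteq U_r$, so $a=\rho$ is admissible for $([p_1,p_2],r)$. Theorem~\ref{thm:deform} gives $[p_1,p_2]=D'+Q+\partial R$ with $\vol D'\le Cr$. Since $\rho$ vanishes at $p_1$ and $p_2$, the chain $Q$ consists of constant simplices and is a boundary. So the segment is homologous in $U_r$ to the chain $D'$ of $A_r$.

Now let $c$ be the midpoint of $[p,q]$. For $x\in[p,q]$ we have $\rho(x)\le r-|x-c|$. Hence $\sigma(x)$ is a cell of $A_r$ and lies in $B(c,r)$. Call a site $p'$ \emph{left} if $\ip{p'-c}{q-p}\le0$, and \emph{right} otherwise. The points of $[p,q]$ with a left nearest site form a closed nonempty set, and so do those with a right nearest site. These two sets cover the segment, so they share a point $x$. The graph of the polytope $\sigma(x)$ is connected, so it has an edge $[p',q']$ with $p'$ left and $q'$ right.

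Since $p',q'\in B(c,r)$, we have $|p-p'|\le\sqrt2\,r$ and $|q'-q|\le\sqrt2\,r$. The convex hull of $p,p',q',q$ lies in $U_r$, so $[p,q]$ is homologous there to $[p,p']+[p',q']+[q',q]$. Replace the first and last segments as in the first paragraph.
\end{proof}

Every edge of $\Cech_r$ has length at most $2r$, so Proposition~\ref{prop:edge} can be applied to each edge of a \v{C}ech cycle. Together, the three propositions give the following.

\begin{theorem}\label{thm:approx}
For every finite $P\subset\R^N$, every $\alpha\in\Hm_k(U_r)$ and every $0<\eps\le1$,
\begin{align*}
\opt_A(\alpha,(1+\eps)r)&\le C\eps^{-k}\opt_U(\alpha,r),\\
\opt_A(\alpha,(1+\eps)r)&\le C\eps^{-(k-1)/2}\opt_{\Cech}(\alpha,r)&&\text{if }k\ge2,\\
\opt_A(\alpha,r)&\le C\opt_{\Cech}(\alpha,r)&&\text{if }k=1 .
\end{align*}
The same bounds hold with an interval $I=[\beta,\delta)$ in place of $\alpha$ and with $r=\beta$, provided, in the first two bounds, that $(1+\eps)\beta<\delta$.
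\end{theorem}

\subsection{Lower bounds}

Both examples place $P$ on the unit sphere $S$ of a subspace $\R^{k+1}\subseteq\R^N$, with the origin in the interior of $\Omega=\conv P$ relative to $\R^{k+1}$. The Delaunay complex then consists of $\Omega$ and its faces. For $s<1$, the orthogonal projection of $U_s$ to $\R^{k+1}$ misses the origin, so each $k$-cycle in $U_s$ has a winding number.

\begin{proposition}\label{prop:sphere}
Suppose that $\Omega$ contains a $(k+1)$-ball whose radius depends only on $k$, and let $s<1$. Every $k$-cycle of $A_s$ is a multiple of $\partial\Omega$. In particular, if its winding number is $\pm1$, its volume is at least $c_0$.
\end{proposition}
\begin{proof}
We have $\rho\ge1$ on $V_\Omega$, so $A_s$ is a subcomplex of the $k$-sphere $\partial\Omega$. The cycle $\partial\Omega$ has winding number $\pm1$, and its volume is at least the surface area of any ball in $\Omega$.
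\end{proof}

\begin{theorem}\label{thm:lower}
For all $1\le k\le N-1$ and all sufficiently small $\eps>0$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are $P$, $r$ and $\alpha\ne0$ with $\opt_A(\alpha,(1+\eps)r)\ge c_0\eps^{-k}\opt_U(\alpha,r)$.
\item If $k\ge2$, there are $P$ and an interval $I=[\beta,\delta)$ with $(1+\eps)\beta<\delta$ such that
\[
\opt_A(I,s)\ge c_0\eps^{-(k-1)/2}\opt_{\Cech}(I,\beta)\qquad\text{for all }s\in[\beta,\delta).
\]
\end{enumerate}
In particular, for $k\ge2$ the ratio $\opt_A(I,\beta)/\opt_{\Cech}(I,\beta)$ is unbounded.
\end{theorem}
\begin{proof}
(i) Let $P$ be a finite $\frac12$-dense subset of $S$. For every unit vector $e\in\R^{k+1}$ there is a site $p$ with $\ip ep\ge7/8$, so $\Omega$ contains the ball of radius $7/8$. Let $\theta=4\eps\le1/2$. Then $|\theta e-p|^2\le1-\frac74\theta+\theta^2\le1-\theta$. So the sphere $\theta S$ lies in $U_r$ for $r=\sqrt{1-\theta}$. It has winding number $\pm1$ and volume at most $C\eps^k$. Since $(1+\eps)r<1$, Proposition~\ref{prop:sphere} applies to its class.

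(ii) Let $\theta=4k\sqrt\eps\le1/2$, and let $u_0,\dots,u_k$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^k$. That simplex has inradius $1/k$. Let $\Sigma\subset\R^k\times\R$ be the needle-shaped simplex with apex $(0,-1)$ and base vertices $(\theta u_i,\sqrt{1-\theta^2})$. Its vertices lie on $S$, and its interior contains the origin. The hyperplanes of its side facets have distance
\[
\eta=\frac{\theta/k}{\big((\theta/k)^2+(1+\sqrt{1-\theta^2})^2\big)^{1/2}}\ \in\ \Big[\frac{\theta}{2k},\frac{\theta}{k}\Big]
\]
from the origin, and the hyperplane of its base is farther away. So every facet fits in a ball of radius $\beta=\sqrt{1-\eta^2}$. Since $\eta^2\ge4\eps$, we have $(1+\eps)\beta<1$.

Let $n$ be the outer unit normal of one side facet, and let $b_1,\dots,b_k$ be an orthonormal basis of its orthogonal complement in $\R^{k+1}$. Let $P$ consist of the vertices of $\Sigma$, the point $-n$, and the points $\pm b_i$. Then $\Omega$ satisfies the hypothesis of Proposition~\ref{prop:sphere}. The chain $z=\partial\Sigma$ is a cycle of $\Cech_\beta$ with winding number $1$ and volume at most $C\theta^{k-1}$.

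All sites satisfy $\ip pn\le\eta$, so $|hn-p|^2\ge h^2-2h\eta+1\ge\beta^2$ for $h\ge0$. For $r<\beta$, the projection of $U_r$ therefore misses the ray spanned by $n$, and all winding numbers in $U_r$ vanish. Also, $U_1$ is star-shaped. Hence the winding number and the class of $z$ split off the interval $I=[\beta,1)$ from the persistence module, and $z$ represents a persistent class of $I$. This gives $\opt_{\Cech}(I,\beta)\le C\eps^{(k-1)/2}$. Every persistent class of $I$ is nonzero in $U_s$ for $s<1$, so $\opt_A(I,s)\ge c_0$ by Proposition~\ref{prop:sphere}.
\end{proof}

\section{Minimal $k$-cycles for samples of manifolds}\label{sec:manifold}

Let $M\subset\R^N$ be a compact smooth $m$-dimensional submanifold without boundary, with reach at least $L$. Let $P\subset M$ be \emph{$\eta$-dense}, meaning that $M\subseteq U_\eta$. We assume nothing else about $P$. Fix a radius $r$ with $2\eta\le r\le L/4$ and put
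\[
\gamma=\eta/r+r/L<1 .
\]
We shift by the constant scale $a=r/2$. Across a ball of this radius, $f_t$ is close to the projection onto a tangent space, although its derivative is not. We show that the derivative is nevertheless well controlled on average.

Let $\pi$ be the nearest-point projection onto $M$, and let $\Pi_x$ be the orthogonal projection onto the tangent space $T_xM$. We use three known facts, the first two from~\cite[Theorems 4.8 and 4.18]{Fed59} and the third from~\cite{BLW}. For $x,x'\in M$ and $h<L$:
\begin{enumerate}[label=(F\arabic*)]
\item $\pi$ is $L/(L-h)$-Lipschitz on the points within distance $h$ of $M$;
\item $\dist(x'-x,T_xM)\le|x'-x|^2/(2L)$;
\item $\|\Pi_x-\Pi_{x'}\|\le|x-x'|/L$.
\end{enumerate}
In the next two propositions, $x\in M$, $B=B(x,r/2)$ and $0<t\le\min\{\gamma,1/4\}$.

\begin{proposition}\label{prop:close}
For every $y\in B$, we have $|f_t(y)-x-\Pi_x(y-x)|\le6\gamma r$.
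\end{proposition}
\begin{proof}
Let $z=c_t(y)$ and $z^*=\pi(z)$. Since $\rho(y)\le r$, we have $|z-y|\le2tr$. Hence $|z-x|\le r$, $|z-z^*|\le r$ and $|z^*-x|\le2r$. The vector $z-z^*$ is normal to $M$ at $z^*$, so (F2) gives, for all $q\in M$,
\[
\big|\,|z-q|^2-|z-z^*|^2-|q-z^*|^2\,\big|\le\tfrac14|q-z^*|^2 .
\]
Some site is within $\eta$ of $z^*$. So every site $p$ nearest to $z$ satisfies $\frac34|p-z^*|^2\le\frac54\eta^2$, and therefore $|f_t(y)-z^*|\le2\eta$. Next,
\[
z^*-x-\Pi_x(z-x)=(\mathrm{id}-\Pi_x)(z^*-x)+(\Pi_x-\Pi_{z^*})(z^*-z),
\]
which has norm at most $4r^2/L$ by (F2) and (F3). The total error is at most $2\eta+4r^2/L+2tr\le6\gamma r$.
\end{proof}

Let $S(y)=\wedge^k f_t'(y)$ be the $k$th exterior power of the derivative of $f_t$. In the interior of a mixed cell it equals $t^{-k}\wedge^k\Pi_\sigma$, so it is positive semidefinite. If $\tau$ is a unit simple $k$-vector, then $|S(y)\tau|$ is the Jacobian of $f_t$ along the $k$-plane of $\tau$.

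\begin{proposition}\label{prop:jac}
Let $y$ be uniform in $B$. For every unit simple $k$-vector $\tau$,
\[
\E\,|S(y)\tau|\le\tbinom mk^{1/2}+C\gamma .
\]
\end{proposition}
\begin{proof}
We first show that every unit simple $k$-vector $\xi$ satisfies
\begin{equation}\label{eq:slice}
\E\,\ip{S\xi}{\xi}\le\ip{(\wedge^k\Pi_x)\xi}{\xi}+C\gamma .
\end{equation}
Let $W$ be the subspace of $\xi$, let $\Pi_W$ be the orthogonal projection onto it, and let $E$ be a translate of $W$. For almost every $E$, almost every point of $E$ is interior to a mixed cell. At such a point, the map $\Psi=\Pi_W\circ f_t:E\to W$ has Jacobian determinant $\ip{S\xi}{\xi}\ge0$.

Suppose that this determinant is positive at $y$, so that the derivative of $\Psi$ at $y$ is positive definite. Let $y'\ne y$ be in $E$. Since $f_t$ is monotone, the function $\theta\mapsto\ip{\Psi(y+\theta(y'-y))}{y'-y}$ is nondecreasing, and it is strictly increasing near $0$. Hence $\Psi(y')\ne\Psi(y)$. The area formula now gives
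\[
\int_{B\cap E}\ip{S\xi}{\xi}\le\vol_k\Psi(B\cap E).
\]
By Proposition~\ref{prop:close}, $\Psi(B\cap E)$ lies within $6\gamma r$ of a translate of $\Pi_W\Pi_x(B\cap E)$. That set is convex, has diameter at most $r$, and has volume $\ip{(\wedge^k\Pi_x)\xi}{\xi}\vol_k(B\cap E)$. By Steiner's formula, passing to its $6\gamma r$-neighborhood in $W$ adds at most $C\gamma r^k$ to the volume. Integrating over the planes $E$ that meet $B$ and dividing by $\vol_NB$ proves~\eqref{eq:slice}.

Taking $\xi=\tau$ gives $\E\ip{S\tau}{\tau}\le1+C\gamma$. Summing~\eqref{eq:slice} over the coordinate $k$-vectors gives
\[
\E\tr S\le\tr(\wedge^k\Pi_x)+C\gamma=\tbinom mk+C\gamma .
\]
Since $S$ is positive semidefinite, $|S\tau|^2\le\tr S\cdot\ip{S\tau}{\tau}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For $\alpha\in\Hm_k(M)$, let $\opt_M(\alpha)$ be the infimum of the volumes of the Lipschitz cycles in $M$ that represent $\alpha$. We also regard $\alpha$ as a class of $U_r\supseteq M$.

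\begin{theorem}\label{thm:manifold}
For $1\le k\le m$, $2\eta\le r\le L/4$ and $\alpha\in\Hm_k(M)$,
\[
\Big(1-\frac rL\Big)^k\opt_M(\alpha)\ \le\ \opt_A(\alpha,r)\ \le\ \bigg(\binom mk^{1/2}+C\Big(\frac\eta r+\frac rL\Big)\bigg)\opt_M(\alpha).
\]
In particular, for the $\Z_2$ fundamental class $[M]$ and $r=\sqrt{\eta L}$ with $\eta\le L/16$,
\[
\opt_A([M],r)=\big(1+O(\sqrt{\eta/L})\big)\vol M .
\]
\end{theorem}
\begin{proof}
For the lower bound, apply $\pi$ to a cycle of $A_r$ and use (F1).

For the upper bound, let $z$ be a Lipschitz cycle in $M$ that represents $\alpha$. The constant scale $a=r/2$ is admissible for $(z,r)$. Since $g_v$ is a translation, Proposition~\ref{prop:jac} and Fubini's theorem give
\[
\E\vol F_\#z\le\big(\tbinom mk^{1/2}+C\gamma\big)\vol z .
\]
Choose $t$ so small that Proposition~\ref{prop:land} applies with probability greater than $1-\gamma/2$. For some $v$ to which it applies, $\vol F_\#z$ is at most $(1-\gamma/2)^{-1}\le1+\gamma$ times the bound on its expectation. The resulting cycle $D$ has the required volume. Finally, $\opt_M([M])=\vol M$.
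\end{proof}

\begin{Remark}
The constant $\binom mk^{1/2}$ is optimal for $k=m$ by the lower bound. It is also optimal for $k=1$ and $k=m-1$. Let $M\subset\R^{2m}$ be a product of $m$ unit circles with angular coordinates $\theta_i$, and let $P$ be the product of $m$ inscribed regular polygons. For $r<1$, the complex $A_r$ lies in the cubical torus formed by the product of the polygons. Let $\alpha$ be the class of the diagonal circle if $k=1$, and of the subtorus $\sum_i\theta_i=0$ if $k=m-1$. These have volume $\sqrt m\,(2\pi)^k$, and each projects with degree $\pm1$ onto all $m$ coordinate $k$-tori. A cubical cell contributes to at most one of these projections. So as the polygons are refined, a representative in $A_r$ has volume at least $(1-o(1))\,m(2\pi)^k$.
\end{Remark}

\section{Computation and stability}\label{sec:alg}

In this section the coefficients are in $\Z_2$.

\subsection{Relaxed minimal persistent cycles in codimension one}

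Let $k=N-1$. Assume that $P$ spans $\R^N$ and is in general position, and that the Delaunay $N$-simplices have distinct circumradii. We solve Problem~\ref{prob:relaxed} by a small change to the cut construction of~\cite{DHM20}.

The \emph{dual graph} $G$ has a vertex for each Delaunay $N$-simplex and one vertex $\infty$ for the exterior. It has an edge for each $(N-1)$-simplex, with the volume of that simplex as its capacity. A vertex or edge is \emph{outside} $A_r$ if its simplex is not in $A_r$, and $\infty$ is always outside. Let $G_r$ consist of all vertices and of the edges outside $A_r$. Let $\sigma_\delta$ be the $N$-simplex of circumradius $\delta$.

\begin{algorithm}[h]
\caption{Computing a relaxed minimal persistent $(N-1)$-cycle}\label{alg:cut}
\textbf{Input:} the alpha filtration of $P$, an interval $I=[\beta,\delta)$, and a radius $s\in[\beta,\delta)$

\textbf{Output:} a cycle of $A_s$ that attains $\opt_A(I,s)$
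\begin{algorithmic}[1]
\State compute the connected components of $G_\beta$
\For{each component}
\State identify in $G$ all vertices of the component that are outside $A_s$
\EndFor
\State let $\sigma_\delta$ be the source, and let the vertices outside $A_\delta$ be the sinks
\State \Return the chain dual to the edges across a minimal cut
\end{algorithmic}
\end{algorithm}

\paragraph{Complexity.}
For fixed $N$, all steps except the cut take time linear in the size $n$ of the Delaunay complex. The cut takes $O(n^2)$ time with Orlin's algorithm~\cite{Orl}.

\begin{theorem}
Algorithm~\ref{alg:cut} solves Problem~\ref{prob:relaxed}. For $0<\eps\le1$ and $s=(1+\eps)\beta<\delta$, its output has volume at most $C\eps^{-(N-1)}\opt_U(I,\beta)$ and at most $C\eps^{-(N-2)/2}\opt_{\Cech}(I,\beta)$.
\end{theorem}
\begin{proof}
The Delaunay complex triangulates a convex set, so every $(N-1)$-cycle equals $\partial S$ for a unique set $S$ of $N$-simplices. The volume of $\partial S$ is the capacity of the cut defined by $S$. The cycle $\partial S$ lies in $A_r$ exactly when $S$ is a union of components of $G_r$. Two cycles $\partial S$ and $\partial S'$ of $A_r$ are homologous in $A_r$ exactly when $S$ and $S'$ agree outside $A_r$.

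Only one interval dies at $\delta$. So every class of $A_\beta$ that first becomes zero at $\delta$ is born at $\beta$. Hence $\partial S'$ represents a persistent class of $I$ exactly when $S'$ is a union of components of $G_\beta$, contains $\sigma_\delta$, and contains no vertex outside $A_\delta$.

Suppose that $\partial S$ is a cycle of $A_s$ homologous there to such a $\partial S'$. Then $S$ agrees with $S'$ outside $A_s$. Since the source and the sinks are outside $A_s$, the set $S$ defines a cut of the network.

Conversely, let $S$ be the source side of a cut. An edge outside $A_s$ belongs to $G_\beta$ and has both ends outside $A_s$, so it is not cut. Thus $\partial S$ lies in $A_s$. Let $S'$ be the union of the components of $G_\beta$ that contain a vertex of $S$ outside $A_s$. Then $S'$ agrees with $S$ outside $A_s$. So $\partial S'$ represents a persistent class and is homologous to $\partial S$ in $A_s$.

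Cuts therefore correspond exactly to feasible cycles. The volume bounds follow from Theorem~\ref{thm:approx}.
\end{proof}

\subsection{Stability of the volumes}

A small perturbation of $P$ can change its Delaunay complex throughout, and it can change which births are paired with which deaths. We therefore measure cycles in a way that does not refer to the pairing.

\begin{Definition}[Successive volumes]
For $0<r\le s$ and $j\ge1$, let $\nu^P_j(r,s)$ be the least $w$ such that $A_r$ has $j$ cycles of degree $k$, each of volume at most $w$, that are linearly independent in $\Hm_k(U_s)$. If there are no such cycles, put $\nu^P_j(r,s)=+\infty$.
\end{Definition}

For points in general position, $\nu^P_j(r,s)$ is finite exactly when at least $j$ intervals contain $[r,s]$. If $I=[\beta,\delta)$ is the only interval containing $[\beta,s]$, then $\nu^P_1(\beta,s)$ is the volume of a minimal persistent cycle of $I$.

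\begin{theorem}\label{thm:stable}
Let $P$ and $P'$ have Hausdorff distance at most $\eta$. Let $0<\eps\le1$, and suppose that $r'=(1+\eps)(r+\eta)$ is at most $s-\eta$. Then, for all $k$ and $j$,
\[
\nu^{P'}_j(r',s-\eta)\le C\eps^{-k}\,\nu^P_j(r,s),
\]
and the same holds with $P$ and $P'$ exchanged.
\end{theorem}
\begin{proof}
Take $j$ cycles that attain $\nu^P_j(r,s)$. They lie in $U_r(P)\subseteq U_{r+\eta}(P')$. Proposition~\ref{prop:balls}, applied to $P'$, replaces them by cycles of $A_{r'}(P')$ that are homologous to them in $U_{r'}(P')$ and are larger by a factor of at most $C\eps^{-k}$. We have $U_{r'}(P')\subseteq U_{s-\eta}(P')\subseteq U_s(P)$. So a linear relation among the new cycles in $U_{s-\eta}(P')$ would give one among the original cycles in $U_s(P)$.
\end{proof}

\section{Conclusions}

We have shown that the deformation theorem holds on every Delaunay complex, regardless of the shapes of its cells. As a result, the alpha filtration captures the volumes of minimal cycles up to a constant factor, once the radius may grow slightly. We have found the exact order of the trade-off between radius and volume. Some questions remain open.

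\textsf{i.} Our constant $C$ is exponential in $N$, and we have not tried to optimize it. What is its true order for a fixed degree $k\ge2$? Can it be bounded in terms of the intrinsic dimension of $P$ alone?

\textsf{ii.} What is the best constant in Theorem~\ref{thm:manifold} for $2\le k\le m-2$? Our extremal examples have cubical cells, so the answer for points in general position may also be smaller.

\textsf{iii.} By Theorem~\ref{thm:lower}, the alpha filtration does not approximate the minimal persistent $2$-cycles of a \v{C}ech filtration in $\R^3$ at the exact birth radius. Can another polynomial-time algorithm do so within a constant factor?

\end{document}
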